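# On the number of Chebyshev polynomials that keeps a shear flow subcritical: The case of plane Couette flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations with few wall-normal modes are used to model transitional wall-bounded flows, but how few can be kept has been decided by trial. We study this question for the property that makes the transition subcritical, the linear stability of laminar flow. For the Fourier–Chebyshev tau scheme with $N_y$ polynomials, we prove that plane Couette flow is linearly unstable at large Reynolds number $R$ whatever $N_y\ge6$. At fixed in-plane resolution, the threshold of the Orr–Sommerfeld modes is of exact order $N_y^4/(\log N_y)^2$, uniformly in the aspect ratio. A number of polynomials of order $R^{1/4}(\log R)^{1/2}$ is therefore necessary and sufficient to keep these modes stable. The result is illustrated by the cases $N_y=7$, $9$ and $11$, where instability is proved for $R\ge47$, $145$ and $230$.

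## 1 Introduction

The transition to turbulence in wall-bounded flows owes much of its difficulty to the coexistence of laminar and turbulent motion at a single value of the control parameter. Plane Couette flow (PCF) is the simplest example. Two plates a distance $2h$ apart move at speeds $\pm U$, and $R=Uh/\nu$. Romanov [1] proved that the laminar profile is linearly stable at every $R$, so that turbulence needs a finite disturbance. In wide systems the two states alternate in oblique bands between $R_{\rm g}\simeq325$ and $R_{\rm t}\simeq410$ [2,3].

Resolving such systems is expensive. Manneville & Rolland [4] proposed to lower the number $N_y$ of Chebyshev polynomials deliberately and to regard the outcome as a model. For $R\le450$ they found that the bands survive down to $N_y=11$, with thresholds shifted downwards. For $N_y=9$ and $7$ they obtained unphysical states, which persisted to low $R$. Bands were later produced by a Galerkin model with only seven fields [6], extending [5], and by a severe truncation of a stress-free analogue [7]. These studies are empirical. They do not say how the least admissible resolution depends on $R$.

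Numerical analysis has mostly dealt with a different defect. Some tau methods have very large positive eigenvalues even in the absence of shear [8]. Charalambides & Waleffe [9] determined which Gegenbauer weights are free of them, and the weight met below is one of these; see also [10]. The effect of resolution on Orr–Sommerfeld spectra was examined numerically in [11], and an instability caused by the form of the advection term in spectral elements was found in [12]. A classical rule states that a wall layer of thickness $R^{-1/2}$ needs about $R^{1/4}$ polynomials [8], whereas a central critical layer needs about $R^{1/3}$. We know of no theorem giving the resolution at which a discretised shear flow loses its stability.

Our purpose is to supply one. In §2 we show that no resolution preserves Romanov's theorem. In §3 we prove the main result, matching upper and lower bounds on the Reynolds number at which it fails. The last section treats the three coarsest resolutions of [4] explicitly and discusses the scope of the results.

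## 2 Truncating the Chebyshev series: qualitative effect on the laminar state

Lengths and velocities are scaled by $h$ and $U$, and $n=N_y-1$. Let $P_m$ be the polynomials of degree at most $m$, and $P_m^0$ those that vanish at $y=\pm1$. We write $T_j,U_j$ for the Chebyshev polynomials of the two kinds, and $f_j$ for the coefficient of $U_j$ in $f$. Integrals without limits are over $[-1,1]$, and

$$(f,g)=\int f\bar g\,(1-y^2)^{-1/2}\,dy,\qquad \|f\|^2=(f,f).$$

We consider the standard tau scheme, solved by the Kleiser–Schumann algorithm with tau correction [13,14], on which the code ChannelFlow used in [4] is based. Time is kept continuous. Velocity and pressure perturbations are elements of $P_n$ multiplied by $\exp(ik_xx+ik_zz+\lambda t)$. No-slip and incompressibility hold exactly, and the coefficients of $T_0,\dots,T_{n-2}$ in the momentum equations vanish. Put

$$k^2=k_x^2+k_z^2>0,\quad \alpha=k_xR,\quad s=\lambda R,\quad \sigma=s+k^2,\quad \omega=v''-k^2v,$$

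where $v$ is the wall-normal velocity. By conjugation we may take $\alpha\ge0$.

The linearised momentum residuals are combinations of $T_{n-1},T_n,T_{n+1}$. Since $T_j'=jU_{j-1}$ and $2T_j=U_j-U_{j-2}$, eliminating the pressure gives

$$L\omega:=(\sigma+i\alpha y)\,\omega-\omega''=r\in{\rm span}(U_{n-3},\dots,U_{n+1}),\qquad v\in P_n,\quad v(\pm1)=v'(\pm1)=0. \tag{1}$$

Equivalently, $(L\omega,\varphi)=0$ for all $\varphi\in P^0_{n-2}$.

Conversely, the momentum equation along $(k_x,k_z)$ fixes the pressure except for its two highest coefficients. These absorb two of the $n-1$ wall-normal equations, and the remaining $n-3$ are (1). The wall-normal vorticity does not act back on $v$. Each eigenvalue of (1) is thus an eigenvalue of the scheme, and we call the solutions of (1) its *Orr–Sommerfeld modes*.

Collocation of the advection term in convective or rotational form does not change (1). It only folds $T_{n+1}$ onto $T_{n-1}$, and the extra gradient in the rotational form is eliminated with the pressure.

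For $\alpha>0$ we set $\sigma=-i\alpha c$ and $\kappa=1/\alpha$. After rescaling $r$, equation (1) reads

$$(y-c)\,\omega+i\kappa\,\omega''=r,\qquad {\rm Re}\,\lambda=k_x\,({\rm Im}\,c-\kappa k^2). \tag{2}$$

**Proposition 1.** *For every $N_y\ge6$, problem (1) has an eigenvalue with ${\rm Re}\,\lambda>0$ whenever $k$ is small enough and $\alpha$ is large enough.*

*Proof.* The determinant of (2) is a polynomial in $c$ with real coefficients at $k=\kappa=0$, and it depends continuously on $k$ and $\kappa$. It suffices to show that in this limit it has finitely many roots, not all real.

In the limit, $\omega\in P_{n-2}$ and $\int\omega=\int y\omega=0$. The equations $\omega_{j-1}+\omega_{j+1}=2c\,\omega_j$, $j\le n-4$, give $\omega_j=\omega_0U_j(c)$ for $j\le n-3$. One integral condition determines $\omega_{n-2}$. The other is $\beta(c)=0$, where

$$\beta=\sum_{j\ {\rm even},\ j\le n-3}\frac{2U_j}{j+1}\quad(n\text{ odd}),\qquad \beta=\sum_{j\ {\rm odd},\ j\le n-3}\Big(\frac1j+\frac1{j+2}\Big)U_j\quad(n\text{ even}).$$

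There is no real root with $|c|\ge1$. For $c=\cos\theta$ we use the classical positivity of the partial sums of a square wave:

$$S_J(\theta)=\sum_{i=1}^J\frac{2\sin(2i-1)\theta}{2i-1}=\frac{\sin^2J\theta}{J\sin\theta}+\frac1J\int_0^\theta\frac{\sin^2Jt}{\sin^2t}\cos t\,dt>0\qquad(0<\theta\le\pi/2).$$

The identity is checked by differentiation. If $n=2J+1$, then $\beta\sin\theta=S_J$, and $\beta$ has no real root.

If $n=2J+2$ with $J\ge2$, then

$$\beta\sin\theta=S_J\cos\theta+\frac{\sin 2J\theta}{2J+1}.$$

This is positive for $0<\theta\le\pi/2J$. For $\pi/2J\le\theta\le\pi/2$ we have $|\sin2J\theta|\le2J\cos\theta$ and

$$S_J\ge\cos\frac{\pi}{2J}\int_0^{\pi/2}\Big(1-\frac{x^2}3\Big)dx>1.14\cos\frac\pi{2J}>\frac{2J}{2J+1}.$$

The only real root is therefore the simple root $c=0$. Since $\beta$ has degree $n-3\ge2$, it has non-real roots in both cases. ∎

To locate the instability we need the boundary conditions in terms of $\omega$. From now on $0<k\le K$, where $K$ is a fixed in-plane cut-off. Constants $C$ depend only on $K$, and $n$ is large. Put $h_\pm(y)=\sinh k(1\pm y)/\sinh2k$, with limit $(1\pm y)/2$ at $k=0$.

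**Lemma 2.** *A polynomial $\omega\in P_n$ equals $v''-k^2v$ for some $v\in P_n$ with $v(\pm1)=v'(\pm1)=0$ if and only if*

$$\omega_m+\sum_{i\ge1}e_{m,i}\,\omega_{m-2i}=0\quad(m=n-1,n), \tag{3}$$

$$\int h_\pm\,\omega=0. \tag{4}$$

*The coefficients depend only on $k,m,i$, and $0<e_{m,i}\le(k/2)^{2i}(m-2i)!/m!$.*

*Proof.* The only polynomial solution is $v=-\sum_{j\ge0}k^{-2j-2}\omega^{(2j)}$. Hence $v(\pm1)=-k^{-2}\sum_m(\pm1)^m\gamma_m\omega_m$, where $\gamma_m=\sum_jk^{-2j}U_m^{(2j)}(1)>0$. Separating parities gives (3), with $e_{m,i}=\gamma_{m-2i}/\gamma_m$. The expansion

$$U_m''=\sum_{i<m,\ m-i\ {\rm even}}(i+1)\big[(m+1)^2-(i+1)^2\big]U_i \tag{5}$$

has positive coefficients, so $\gamma_m\ge4m(m-1)k^{-2}\gamma_{m-2}$. This gives the bound. Finally, $\int h_\pm\omega=\pm v'(\pm1)$ when $v(\pm1)=0$. ∎

## 3 Truncating the Chebyshev series: quantitative effect on the stability threshold

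**Theorem 3.** *For every $K>0$ there are positive constants $C_1,C_2,n_0$ such that, for all $n\ge n_0$ and $0<k\le K$:*

*(a) if $|k_x|R\le C_1\,n^4/\log^2n$, every Orr–Sommerfeld mode of the scheme decays;*

*(b) if $|k_x|R\ge C_2\,n^4/\log^2n$, one of them grows, with ${\rm Re}\,\lambda\ge C_1|k_x|(\log n)/n$.*

Consider any in-plane grid with wavenumbers at most $K$, and let $k_*>0$ be its largest streamwise wavenumber. The first Reynolds number $R_{\rm c}$ at which an Orr–Sommerfeld mode grows then satisfies

$$C_1\,\frac{n^4}{k_*\log^2n}\le R_{\rm c}\le C_2\,\frac{n^4}{k_*\log^2n},$$

whatever the size of the domain.

The proof of (a) first bounds the possible eigenvalues and then compares the discrete modes with exact wall layers. The proof of (b) rests on an asymptotic dispersion relation.

We use two standard properties of the Chebyshev weight [14]. If $g(\pm1)=0$, then

$$|(f'',g)|\le C\|f'\|\,\|g'\|,\qquad {\rm Re}\,(-g'',g)\ge\tfrac14\|g'\|^2. \tag{6}$$

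We also use the elementary bounds $|f_j|\le C\|f\|$ and $|f_j|\le C\|f'\|/j$. For $f\in P_n$, expansion in the $T_j$ gives

$$\|f\|_\infty\le Cn^{1/2}\|f\|,\qquad |(1,f')|+|(y,f')|\le Cn^{3/2}\|f\|. \tag{7}$$

**• Large eigenvalues.** We claim that, for a suitable $C_0$, problem (1) has no solution with

$${\rm Re}\,\sigma\ge0,\qquad|\sigma|\ge C_0(\alpha+n^3). \tag{8}$$

Suppose it has one, and put $u=v'$ and $N=\|u'\|>0$. Then $\|\omega\|\le CN$. Since $v''''\in P_{n-4}$, the five coefficients of $r$ are bounded by $C|\sigma|N$.

Write $\omega=g\,(r+\omega'')$ with $g=1/(\sigma+i\alpha y)$, so that $\|g\|_{C^2}\le C/|\sigma|$. Recover $v$ from $\omega$ with the Dirichlet Green function of $d^2/dy^2-k^2$, and integrate by parts twice. The polynomial $U_j$ has a second antiderivative of size $O(j^{-2})$, so

$$\|v\|_\infty\le Cn^{-2}N+C\|\omega\|_\infty/|\sigma|\le Cn^{-2}N.$$

Next integrate (1) once:

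$$(\sigma+k^2)u-u''+i\alpha(yu-v)=Q+F. \tag{9}$$

Here $Q'=k^2(\sigma+i\alpha y)v$ and $F=\sum r_jT_{j+1}/(j+1)$. We have $\int u=0$, $\int(yu-v)=-2\int v$, $|\int F|\le C|\sigma|n^{-3}N$ and $|u'(\pm1)|\le Cn^{1/2}N$. Integrating (9) over the gap therefore bounds the mean of $Q$, and

$$\|Q\|_\infty+\|Q'\|_\infty\le C|\sigma|n^{-2}N.$$

Take the scalar product of (9) with $-u''$. This polynomial lies in $P_{n-3}$ and is orthogonal to $F$. Split $Q$ into a linear function and a function vanishing at the walls, and note that $yu-v$ vanishes there too. By (6) and (7),

$$\big|(\sigma+k^2)(u,-u'')+\|u''\|^2\big|\le C\big(\alpha+|\sigma|n^{-1/2}\big)N^2.$$

By (6), the number $(u,-u'')$ has modulus at least $N^2/4$, and its argument stays in a fixed closed subinterval of $(-\pi/2,\pi/2)$. The argument of its product with $\sigma+k^2$ thus stays away from $\pi$, and the left side is at least $|\sigma|N^2/C$. This contradicts (8) when $C_0$ and $n$ are large.

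**• Wall layers of the exact equation.** Let $\mathcal A(Z)={\rm Ai}(e^{i\pi/6}Z)$. We need two results of Romanov [1]; see also [15, §§2.1 and 8].

1. There is a $\delta>0$ such that all eigenvalues of the exact Orr–Sommerfeld problem for PCF satisfy ${\rm Re}\,s\le-\delta$, for all $k,\alpha>0$.
2. The function $\int_Z^{Z+\infty}\mathcal A$ has no zero in ${\rm Im}\,Z\le0$.

**Lemma 4.** *Let ${\rm Re}\,s\ge0$ and $1+|\sigma|+\alpha\le\Lambda$. Let $L\Omega=0$ and $B=|\Omega(1)|+|\Omega(-1)|$. Then*

$$B\le C\Lambda^{1/2}\Big(\Big|\int h_+\Omega\Big|+\Big|\int h_-\Omega\Big|\Big), \tag{10}$$

$$|\Omega(\cos\theta)|\le CB\exp(C\eta^2\Lambda^{1/2})\qquad\text{for }|{\rm Im}\,\theta|\le\eta\le1. \tag{11}$$

*Proof.* Multiplying by $\bar\Omega$ shows that the boundary values determine $\Omega$ when ${\rm Re}\,\sigma>-\pi^2/4$. Suppose first that $|\sigma|+\alpha$ is large. By continuity we may assume $\alpha>0$. Put

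$$Z(y)=\alpha^{1/3}(y-c),\qquad \Omega_-(y)=\frac{\mathcal A(Z(y))}{\mathcal A(Z(-1))},\qquad m(y)=|\sigma+i\alpha y|^{1/2}.$$

Then $L\Omega_-=0$ and ${\rm Im}\,Z\le0$. In this half-plane $\mathcal A$ has no zero, and $-\mathcal A'/\mathcal A\sim(iZ)^{1/2}$ at infinity, with $|\arg(iZ)^{1/2}|\le\pi/4$. Consequently, for real $y\ge-1$,

$$|\Omega_-(y)|\le C\exp\Big(-\frac1C\int_{-1}^ym\Big),\qquad|\Omega_-'|\le C(\alpha^{1/3}+m)\,|\Omega_-|.$$

Let $d=1+y$ and $\bar m=\max_{[-1,y]}m$. Since $m^2$ is the modulus of a linear function,

$$\int_{-1}^ym\ge d\bar m/C,\qquad \bar m^2\ge\alpha d/2,\qquad \alpha^{1/3}d\le1+Cd\bar m.$$

It follows that $|\Omega_-|\le Ce^{-d/(C\delta_-)}$, where $\delta_-=1/(\alpha^{1/3}+m(-1))$. This thickness is small, and it is at least $\Lambda^{-1/2}/C$.

By Romanov's second result and the Airy asymptotics, $I=\int_{-1}^\infty\Omega_-$ has modulus comparable to $\delta_-$. Moreover,

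$$\int h_-\Omega_-=I+O(\delta_-^2),\qquad\int h_+\Omega_-=O(\delta_-^2).$$

Reflection and conjugation give a solution $\Omega_+$ with the same properties at the other wall. Writing $\Omega$ in the basis $\Omega_\pm$, whose boundary values form a matrix close to the identity, proves (10).

A point of the ellipse in (11) lies within $\ell=C(\eta\sqrt d+\eta^2)$ of the real point $y=\cos{\rm Re}\,\theta$. Apply Gronwall's inequality along the segment that joins them. It bounds $|\Omega_-|$ at that point by

$$C\exp(b\ell-d\bar m/C),\qquad b=\alpha^{1/3}+\bar m+(\alpha\ell)^{1/2}.$$

Fix a large constant $D$. If $d>D\eta^2$, then $b\ell\le CD^{-1/2}(1+d\bar m)$ and the exponent is bounded above. If $d\le D\eta^2$, then $b\ell\le C\eta^2\Lambda^{1/2}$. The same holds for $\Omega_+$, which proves (11).

When $|\sigma|+\alpha$ is bounded, (11) follows from compactness. For (10), consider the determinant of the map from boundary values to the two integrals. Taking $\delta<\pi^2/4$, it is analytic in ${\rm Re}\,s>-\delta$, and by Romanov's first result it has no zero there when $k,\alpha>0$. Hurwitz's theorem extends this to $k=0$ and $\alpha=0$, since the first part of the proof shows that the determinant is not identically zero. Compactness gives (10). ∎

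**• Proof of (a).** Suppose (1) has a solution with ${\rm Re}\,s\ge0$. Since (8) is excluded, we can apply Lemma 4 with $\Lambda=CC_1n^4/\log^2n$.

Let $t\in{\rm span}(T_{n-1},T_n)$ be such that $\omega-t\in P_{n-2}$, and let $|t|$ be the sum of the moduli of its two coefficients. Let $\Omega$ solve $L\Omega=0$ with the boundary values of $\omega-t$. This splitting follows the idea of the influence matrix method [13], also used for the exact problem in [15].

Take $\eta=100(\log n)/n$ in (11). If $C_1$ is small, the coefficient of $T_j$ in $\Omega$ is at most $CnBe^{-j\eta}$. Truncate the series below degree $n/2$, and add a linear function to restore the boundary values. This gives a polynomial $\tilde\Omega$ with

$$\|\Omega-\tilde\Omega\|_{C^2}\le n^{-40}B.$$

Now $\omega=e+\tilde\Omega+t$ with $e\in P_{n-2}^0$. In (3), the weights $e_{m,i}$ sum to $O(n^{-2})$, and those with $m-2i<n/2$ sum to less than $e^{-n}$. Only these last terms involve $\tilde\Omega$. Hence

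$$|t|\le Cn^{-3}\|e'\|+Ce^{-n}B. \tag{12}$$

The polynomial $e$ is an admissible test function in (1), so

$$(Le,e)=(L(\Omega-\tilde\Omega),e)-(Lt,e).$$

The real part of the left side is at least $\|e'\|^2/4$. On the right, $(t,e)=0$, while

$$|(yt,e)|\le Cn^{-1}|t|\,\|e'\|,\qquad |(t'',e)|\le Cn^{3/2}|t|\,\|e'\|.$$

With (12) we obtain

$$\|e'\|\le Cn^{-36}B+C\big(\alpha n^{-4}+n^{-3/2}\big)\|e'\|.$$

The last term is absorbed, and so $\|\omega-\Omega\|_\infty\le Cn^{-36}B$. Equations (4) and (10) then give $B\le Cn^{-34}B$. Thus $B=0$ and $\omega=0$, a contradiction. ∎

**• Proof of (b).** Put $\mu=\kappa n^4$ and assume $\mu\le\varepsilon^2\log^2n$, where the small constant $\varepsilon$ is fixed at the end. We write $O_*(x)$ for a quantity bounded by $n^{C\varepsilon}x$ when $n$ is large, with $C$ independent of $\varepsilon$. In particular, $\log n$ and $e^{C\sqrt\mu}$ are $O_*(1)$.

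We look for an eigenvalue $c=\cos\theta$ near a point $c_0=\cos\theta_0\in[0,\frac12]$, in the region

$$|\theta-\theta_0|\le C\frac{\log n}{n},\qquad n^{1-C\varepsilon}\le|z|^n\le n^{1+C\varepsilon},\qquad z=e^{i\theta}. \tag{13}$$

There ${\rm Im}\,c\ge(\log n)/(Cn)$.

Given $r=\sum_{j=n-3}^{n+1}r_jU_j$, triangularity gives a unique $\omega\in P_n$ and a unique constant $\rho$ such that

$$(y-c)\omega+i\kappa\omega''=r-\rho. \tag{14}$$

Both are linear in $r$ and polynomial in $c$. By Lemma 2, $c$ is an eigenvalue exactly when some $r\ne0$ satisfies $\rho=0$, (3) and (4). We estimate these five linear forms for $\max|r_j|\le1$.

*Size of $\omega$.* Let $E$ be the filled ellipse through $c$ with foci $\pm1$, and let $M=\sup_E|\omega|$. Let $E_0$ be its part with $|{\rm Re}\,y|\le\frac34$.

Bernstein's growth bound and Cauchy's estimate on discs of radius $1/n$ give $|\omega''|\le Cn^2M$ and $|\omega'''|\le Cn^3M$ on $E_0$. On the same set $r=O_*(n)$ and $r'=O_*(n^2)$. By (14), $\omega$ is the divided difference of $r-i\kappa\omega''$ at $c$. Since $E_0$ is convex,

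$$\sup_{E_0}|\omega|\le O_*(n^2)+C\kappa n^3M,\qquad|\rho-r(c)|\le C\kappa n^2M.$$

On $E\setminus E_0$ we have $|y-c|\ge\frac15$. Differentiating (14) gives

$$(y-c)\omega^{(j)}+j\omega^{(j-1)}+i\kappa\omega^{(j+2)}=(r-\rho)^{(j)}. \tag{15}$$

Let $b=4\varepsilon n^{-2}\log n$ and $S=\sum_jb^j\sup_{E\setminus E_0}|\omega^{(j)}|$. Summing (15) with the weights $b^j$,

$$S\le5\Big[\big((n+1)b+\kappa b^{-2}\big)S+|\rho|+\sum_jb^j\sup_E|r^{(j)}|\Big].$$

Here $\kappa b^{-2}\le1/16$ and $nb\to0$. Also $\sup_E|r^{(j)}|\le C|z|^n(n+2)^{2j+1}/j!$, so the last sum is $O_*(n^2)$. Since $\kappa n^3\to0$, the two regions together give

$$M=O_*(n^2),\qquad\rho=r(c)+O_*(1). \tag{16}$$

*The conditions (3).* The four highest coefficients of (14) show that $\omega_n=2r_{n+1}$, that $\omega_{n-1}=2r_n+4cr_{n+1}$, and that $\omega_{n-2},\omega_{n-3}=O(1)$. The sums in (3) are $O(n^{-2}+n^{-4}M)$.

Conditions (3) therefore determine $r_n$ and $r_{n+1}$ as linear functions of the other three coefficients, analytic in $c$ and of size $O_*(n^{-2})$. Denote these three by $(a_-,a_0,a_+)=(r_{n-3},r_{n-2},r_{n-1})$, and put

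$$q=n-1,\qquad t_\pm=a_-\pm a_0+a_+,\qquad\rho_0=a_-z^{-1}+a_0+a_+z.$$

Since $U_j(c)=\sin(j+1)\theta/\sin\theta$, (16) gives

$$2i\sin\theta\;z^{-q}\rho=\rho_0+O_*(n^{-1}). \tag{17}$$

*Derivatives at the walls.* Let $X_j=n^{-2j-1}\omega^{(j)}(1)$. Markov's inequality and (16) give $X_j=O_*(n/(2j-1)!!)$, uniformly in $j$. We also have

$$U_m^{(j)}(1)=\frac{m+1}{(2j+1)!!}\prod_{i=1}^j\big[(m+1)^2-i^2\big].$$

At $y=1$, equation (15) thus becomes

$$(1-c)X_j+i\mu X_{j+2}=\frac{t_+}{(2j+1)!!}+O_*\Big(\frac{C^j}{n\,j!}\Big),\qquad j\ge1.$$

Iterate over odd $j$. The errors sum to $O_*(n^{-1}e^{C\sqrt\mu})=O_*(n^{-1})$. The other wall is treated by reflection, and we obtain

$$\begin{aligned}-i\kappa n\,\omega'(1)&=t_+(\Phi_+-1)+O_*(n^{-1}),\\ i\kappa n\,\omega'(-1)&=(-1)^qt_-(\Phi_--1)+O_*(n^{-1}),\end{aligned} \tag{18}$$

where

$$\Phi_\pm=\Phi\Big(\frac{\mp i\mu}{1\mp c}\Big),\qquad\Phi(\zeta)=\sum_{l\ge0}\frac{\zeta^l}{(4l-1)!!},\qquad(-1)!!=1.$$

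*The conditions (4).* For $h=h_\pm$, let

$$G=G_0+G_1+G_2,\qquad G_0=\frac{h}{y-c},\qquad G_{j+1}=-\frac{i\kappa G_j''}{y-c}.$$

Then $(y-c)G+i\kappa G''=h+i\kappa G_2''$. Multiplying (14) by $G$ and integrating gives

$$\int h\omega+\rho\int G=\int Gr-i\kappa\big[G\omega'-G'\omega\big]_{-1}^1-i\kappa\int G_2''\omega. \tag{19}$$

The function $G_2''/\kappa^2$ has a pole of order at most nine at $c$, and ${\rm Im}\,c\ge1/n$. The last term is therefore $O(\kappa^3n^8M)=O_*(n^{-2})$. The terms $\kappa G'\omega$ at the walls are also $O_*(n^{-2})$.

To evaluate $\int GU_m$, put $y=\cos\vartheta$ and split $\sin(m+1)\vartheta$ into exponentials. Move each path a unit distance into the half-plane where its exponential decays. The vertical sides give the wall contributions, and the lower path crosses the pole $\vartheta=\theta$. For $n-3\le m\le n+1$ the result is

$$\int GU_m=\frac{G_0(1)+(-1)^mG_0(-1)}{n}-\frac{\pi h(c)}{\sin\theta}\,z^{-m-1}+O_*(n^{-2}).$$

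The residues of $G_1$ and $G_2$ are included in the error, since they are $O(\kappa^jn^{3j}|z|^{-n})$ with $j=1,2$.

Put $\Gamma=\pi nz^{-q}/\sin\theta$ and

$$\xi=a_-z+a_0+a_+z^{-1}=(1+c)t_+-(1-c)t_--\rho_0.$$

By (18), $n$ times the right side of (19) equals, up to $O_*(n^{-1})$,

$$\frac{\Phi_+t_+}{1-c}-\Gamma h_+(c)\,\xi\quad\text{for }h_+,\qquad\quad-(-1)^q\frac{\Phi_-t_-}{1+c}-\Gamma h_-(c)\,\xi\quad\text{for }h_-. \tag{20}$$

*The dispersion relation.* The variables $(\rho_0,t_+,t_-)$ are uniformly equivalent to $(a_-,a_0,a_+)$, and all coefficients in (17) and (20) are $O_*(1)$. Take the determinant of these three forms and remove the factor $\pm(1-c^2)^{-1}$. The eigenvalues in (13) are then the zeros of an analytic function

$$\mathcal D(c)=A(c)-nz^{-q}H(c)+O_*(n^{-1}), \tag{21}$$

$$A=\Phi_+\Phi_-,\qquad H=\pi\sin\theta\,\big[h_+(c)\,\Phi_-+(-1)^qh_-(c)\,\Phi_+\big].$$

We can choose $c_0\in[0,\frac12]$ with $|A(c_0)|,|H(c_0)|\ge1/C$. For large $\mu$, use the identity

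$$\Phi(x^2)=1+\frac x2\int_0^1\frac{\sinh(xt/2)}{\sqrt{1-t}}\,dt,$$

which is checked term by term. It gives $\log|\Phi(x^2)|\sim|x|/(2\sqrt2)$ on the rays $\arg x=\pm\pi/4$. At $c_0=\frac12$ we therefore have $|\Phi_+|\gg|\Phi_-|\gg1$, which suffices.

For bounded $\mu$ and $0\le k\le K$, compactness reduces the claim to showing that $AH$ never vanishes identically in $c$. At $\mu=0$ this holds because $h_+\pm h_-\not\equiv0$. For $\mu>0$, the function $\Phi_+$ has an essential singularity at $c=1$, where $\Phi_-$ and $h_\pm$ are analytic, so no cancellation is possible.

Near $c_0$, the functions $A,H$ and their derivatives are $O_*(1)$. Define $\theta_*$ by

$$e^{iq\theta_*}=nH(c_0)/A(c_0),\qquad|{\rm Re}\,\theta_*-\theta_0|\le\pi/q.$$

The disc $|\theta-\theta_*|\le1/q$ lies in a region (13), whose constants are fixed by the bounds on $A$ and $H$ alone. On this disc,

$$\mathcal D=A(c_0)\big(1-e^{-iq(\theta-\theta_*)}\big)+O_*(n^{-1}).$$

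Fix $\varepsilon$ so small that all the exponents $C\varepsilon$ above are less than $\frac12$. Rouché's theorem then gives a zero in the disc. It has ${\rm Im}\,c\ge(\log n)/(Cn)$, and (2) yields (b) with $C_2=\varepsilon^{-2}$, after decreasing $C_1$ if necessary. ∎

## 4 Discussion

The constants in Theorem 3 are not explicit. We therefore examine the coarsest resolutions of [4] directly, before commenting on the general law.

**Proposition 5.** *At $(k_x,k_z)=(2,0)$, the discrete laminar flow is linearly unstable for all $R\ge47$ if $N_y=7$, for all $R\ge145$ if $N_y=9$, and for all $R\ge230$ if $N_y=11$.*

The proof only needs small determinants with integer entries. Expand $v$ in Shen's basis [16],

$$\phi_j=(j+3)T_j-2(j+2)T_{j+2}+(j+1)T_{j+4},\qquad0\le j\le n-4.$$

Let $W_{ij}$ and $V_{ij}$ be the coefficients of $U_i$ in $4\phi_j-\phi_j''$ and in $\phi_j''''-8\phi_j''+16\phi_j$. They vanish when $i+j$ is odd. By (5), the blocks with even and odd indices begin as follows:

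$$W^{\rm e}=\begin{pmatrix}28&-2&8&8\\-34&110&10&24\\2&-202&358&22\\0&6&-594&862\end{pmatrix},\qquad W^{\rm o}=\begin{pmatrix}52&4&16\\-96&208&16\\4&-364&572\\0&8&-904\end{pmatrix},$$

$$V^{\rm e}=\begin{pmatrix}336&3672&19072&60736\\-232&9416&51976&172992\\8&-1528&69912&255608\\0&24&-4616&288936\end{pmatrix},\qquad V^{\rm o}=\begin{pmatrix}2256&17360&69248\\-704&28416&123840\\16&-2800&149552\end{pmatrix}.$$

With $W_{-1,j}=0$, the eigenvalues are the roots of

$$\chi(s)=\det\big[sW_{ij}+V_{ij}+\sqrt{-1}\,R\,(W_{i-1,j}+W_{i+1,j})\big]_{0\le i,j\le n-4}.$$

This is a real polynomial. Its leading coefficient is positive, because the leading principal minors of $W^{\rm e}$ and $W^{\rm o}$ are positive.

**• The two unphysical cases.** For $N_y=7$,

$$\chi(0)=2256\times4015680-4200960\,R^2.$$

This is negative for $R\ge47$, so $\chi$ has a positive root.

For $N_y=9$, $\chi$ is a positive multiple of

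$$\begin{aligned}&(825s^3+545204s^2+26943280s+218250176)(175s^2+56504s+1192624)\\&\quad+R^2\,(333300s^3+128851168s^2+21798087360s+358962340352)\\&\quad+R^4\,(384450s+79343992).\end{aligned}$$

Put $x=(R/100)^2$ and use $s/100$ as the variable. To the digits shown, the coefficients of the monic polynomial are

$$\begin{aligned}&a_1=9.83733,\qquad a_2=25.2850+2.30857x,\qquad a_3=15.3130+8.92476x,\\&a_4=3.07984+15.0982x+2.66286x^2,\qquad a_5=0.180288+2.48632x+5.49569x^2.\end{aligned}$$

If no root had a positive real part, the fourth Hurwitz determinant would be non-negative. It equals

$$(a_1a_2-a_3)(a_3a_4-a_2a_5)-(a_1a_4-a_5)^2\simeq9038+37402x-12685x^2-3035x^3-276x^4.$$

At $R=145$ its value is about $-2000$, far beyond the rounding error. Its coefficients change sign only once, so it stays negative for all larger $R$.

At these two resolutions the discrete flow is thus linearly unstable well below the experimental range of the bands, and it has no stable laminar phase there. This is consistent with the absence of bands in [4]. It is also consistent with the fine streamwise structure reported there for $N_y=9$ below $R=185$, although we have not proved that this structure is the unstable wave.

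**• The borderline case.** For $N_y=11$, eliminating the even block gives $\chi(0)=\det V^{\rm e}\,\det(V^{\rm o}+R^2Y)$, with $\det V^{\rm e}>0$ and

$$Y\simeq\begin{pmatrix}-0.33865&3.85703&-4.23298\\-6.05758&4.92061&6.89061\\-0.56079&-6.92867&4.30075\end{pmatrix}.$$

Hence

$$\det(V^{\rm o}+R^2Y)\simeq1.234\times10^{13}+1.995\times10^{10}R^2+6.129\times10^6R^4-127.1\,R^6.$$

At $R=230$ this is about $-6\times10^{14}$, again far beyond the rounding error. It remains negative for larger $R$ by the same sign rule. This completes the proof of Proposition 5. ∎

At each of these Reynolds numbers, instability persists for nearby wavenumbers. It is therefore present in all sufficiently long domains whose streamwise cut-off exceeds $2$.

For $N_y=11$ the value $230$ lies inside the range $215\lesssim R\lesssim270$ in which bands were observed in [4]. So the smallest resolution recommended there does not keep the scheme subcritical throughout its own transitional range. The turbulent patches reported to decay at $R=230$ and $235$ are just above the sign change of $\chi(0)$, which lies between $225$ and $230$. We have not determined the amplitude at which the wave saturates. These comparisons assume the scheme of §2, since [4] does not list all its solver options.

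**• Final remarks.** Theorem 3 replaces an empirical bound, obtained for $R\le450$, by a law valid at all large $R$. The Orr–Sommerfeld modes stay stable with far fewer polynomials than the $R^{1/3}$ needed to resolve a critical layer. On the other hand, any fixed multiple of $R^{1/4}$ eventually fails.

Equation (21) shows where the logarithm comes from. Truncation couples the walls to the interior with a gain of order $n$. Resolving the wall layers reduces this gain through the factors $\Phi_\pm$, which are exponentially large in $n^2/\sqrt\alpha$. The two effects balance when $n^2/\sqrt\alpha$ is of order $\log n$.

The analysis also clarifies the comparison with the seven-field model of [6], which is reported to be linearly stable at all $R$. Its three profiles for $v$ span exactly the space used by the tau scheme with $N_y=7$. At the level of the Orr–Sommerfeld problem, the two differ only in the weight with which the residual is tested: $(1-y^2)^2$ in the model, and $(1-y^2)^{1/2}$ in the scheme. The instability at $R=47$ is therefore due to the projection, since the boundary conditions on $v$ are represented in the same way.

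Two questions remain open. Part (a) covers all modes with non-zero wall-normal velocity, and so all two-dimensional waves, but we have not proved it for the Squire modes; the instability results do not depend on them. Also, linear stability is only a necessary condition for a faithful model. Nothing here proves that bands exist, or explains the regular shift of $R_{\rm g}$ and $R_{\rm t}$ observed at higher resolutions.
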